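\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm_nonumber}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\P{{\mathbb P}}
\def\k{\Bbbk}
\newcommand{\HF}{{\mathbf H}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\sdef}{sdefect}

\begin{document}

\title[The second symbolic defect of general points]
{The second symbolic defect of general points: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $I$ be the ideal of $s$ general points in $\P^2$. Galetto,
  Geramita, Shin, and Van Tuyl proved that $I^{(2)}/I^2$ is zero for
  $s=1,2,4$, is nonzero and cyclic for $s=3,5,7,8$, and is not cyclic
  for any other $s$. We give a short proof of their theorem, valid in
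  every characteristic. It reduces the problem to counting binary
  forms, and it uses neither the Alexander--Hirschowitz theorem nor
  any free resolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a finite set of points in $\P^2$, with defining ideal
$I_\X\subseteq R=\k[x,y,z]$. The symbolic square $I_\X^{(2)}$ is
generated by the forms that are singular at every point of $\X$. It
contains $I_\X^2$, and it is usually larger. Galetto, Geramita, Shin,
and Van Tuyl \cite{GGSV} measure the gap by the {\it second symbolic
defect}
\[\sdef(I_\X,2):=\mu(I_\X^{(2)}/I_\X^2),\]
where $\mu$ is the size of a minimal generating set. The purpose of
this note is to give an elementary proof of their main theorem
\cite[Theorem 6.3]{GGSV}.

\begin{thm_nonumber}[Theorem \ref{main}]
  If $\X\subseteq\P^2$ consists of $s$ general points, then
  $\sdef(I_\X,2)$ is
  \begin{enumerate}
  \item[$(i)$] equal to $0$ for $s\in\{1,2,4\}$;
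  \item[$(ii)$] equal to $1$ for $s\in\{3,5,7,8\}$;
  \item[$(iii)$] at least $2$ for $s=6$ and for all $s\geq 9$.
  \end{enumerate}
\end{thm_nonumber}

The only earlier proof we know is the original one. It uses the
Alexander--Hirschowitz theorem \cite{AH}; the minimal free resolutions
of $I_\X$, of $I_\X^2$, and of $I_\X^{(2)}$, the last coming from work
of Catalisano, Harbourne, and Id\`a (see \cite{C,I} and
\cite[Section 6]{GGSV}); and the fact that $I_\X^{(2)}=I_\X^2$ only for
complete intersections. It ends by checking each $s$ between $10$ and
$35$. The proof below needs none of these steps.

Our strategy is to pass to the images $J$ and $K$ of $I_\X$ and
$I_\X^{(2)}$ modulo a linear form. The ideal $K$ has colength $3s$,
whatever its Hilbert function may be, and $J^2$ can be written down.
For $s=3,5,7,8$ the module $K/J^2$ has length one, and for $s=1,2,4$
it is zero. This proves $(i)$ and $(ii)$ with no knowledge of the
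generators of $I_\X^{(2)}$. For $(iii)$ we also need to know that
$K/J^2$ vanishes in low degrees. A weak bound is enough, and it follows
from B\'ezout's theorem.

Several of the ideas come from earlier work. Comparing lengths modulo a
parameter is a familiar way to study symbolic powers of space curves;
see Huneke \cite{Hu}, and see \cite[Section 3]{MMN} for a related
multiplicity criterion. Counting forms in degrees $2\alpha-1$ and
$2\alpha$, where $\alpha$ is the initial degree of $I_\X$, is taken
from \cite[Sections 4 and 6]{GGSV}. The two lemmas of Section
\ref{sec:curves} are easy special cases of the Alexander--Hirschowitz
theorem (see \cite[Section 2]{BO} for its planar case), and we prove
them directly. The first splits off lines, as in the simplest form of
Hirschowitz's method \cite{Hi}, after specializing to a quasi star
configuration of Dumnicki, Szemberg, and Tutaj-Gasi\'nska \cite{DST}
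(see also \cite{HM}) with at most two further points. The second is the
classical argument on a cubic curve associated with Halphen. Finally,
Bocci and Harbourne \cite{BH} compared ordinary and symbolic powers for
$s\leq 9$ by a different method, using linear systems on the blowup of
the plane.

Section \ref{sec:background} fixes notation. Section
\ref{sec:reduction} carries out the reduction and finds the length of
$K/J^2$ for $s\leq 9$. Section \ref{sec:curves} contains the degree
bounds, and Section \ref{sec:general} proves the theorem.

\section{Background results}\label{sec:background}

The field $\k$ is algebraically closed, of any characteristic (see
Remark \ref{fields} for other fields). For a nonzero homogeneous ideal
$I$, we write $\alpha(I)$ for the least degree of a nonzero form in
$I$, and $\HF_{R/I}(t)=\dim_\k(R/I)_t$ for the Hilbert function.

A form is {\it singular} at a point $P$ if it lies in $I_P^2$, that is,
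if it vanishes at $P$ together with its three partial derivatives. For
any set $\X$ of $s$ points we have $I_\X^{(2)}=\bigcap_{P\in\X}I_P^2$.
Each double point has degree three, so $\HF_{R/I_\X^{(2)}}(t)=3s$ for
$t\gg0$.

A statement about $s$ {\it general} points is one that holds on a
nonempty open subset of $(\P^2)^s$. A nonzero space of forms loses one
dimension when we require its members to vanish at a general point. It
follows that a general set $\X$ of $s$ simple points satisfies
\begin{equation}\label{generic}
  \HF_{R/I_\X}(t)=\min\left\{\binom{t+2}{2},\,s\right\}
  \quad\text{for all } t\geq0,
\end{equation}
and has no three points on a line and no six on a conic. Throughout,
we define integers $\alpha$, $j$, and $e$ by
\[
  s=\binom{\alpha+1}{2}+j,\qquad 0\leq j\leq\alpha,\qquad e=\alpha+1-j.
\]
By \eqref{generic}, a general $\X$ has $\alpha(I_\X)=\alpha$ and
$\dim_\k(I_\X)_\alpha=e$.

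We will use semicontinuity in the following form.

\begin{lem}\label{semicontinuity}
  Fix a degree $t$ and a set $\Y$ of at most $s$ points. Then a general
  set $\X$ of $s$ points has
  $\dim_\k(I_\X^{(2)})_t\leq\dim_\k(I_\Y^{(2)})_t$.
\end{lem}

\begin{proof}
  Adding points to $\Y$ can only shrink $I_\Y^{(2)}$, so we may assume
  $|\Y|=s$. The space $(I_\X^{(2)})_t$ is the kernel of a matrix whose
  entries are polynomials in the coordinates of the points. A minor
  that is nonzero for $\Y$ is nonzero for general $\X$.
\end{proof}

\section{Reduction to two variables}\label{sec:reduction}

Let $\X$ be a set of $s$ points, and let $\ell$ be any linear form that
vanishes at none of them. Then $S=R/\langle\ell\rangle$ is a polynomial
ring in two variables. Let $J$ and $K$ be the images of $I_\X$ and
$I_\X^{(2)}$ in $S$. For subspaces $V,W\subseteq S$, we write $VW$ for
the span of all products $vw$ with $v\in V$ and $w\in W$.

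\begin{lem}\label{reduction}
  With this notation, the following statements hold.
  \begin{enumerate}
  \item[$(i)$] $\sdef(I_\X,2)=\mu(K/J^2)$ and $\dim_\k S/K=3s$.
  \item[$(ii)$] If $\X$ is general, then $V=J_\alpha$ has dimension
    $e$, and
    \[
      J^2=V^2\oplus VS_{\alpha+1}\oplus S_{2\alpha+2}\oplus
      S_{2\alpha+3}\oplus\cdots.
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  $(i)$ Since $\ell$ is a nonzerodivisor on $R/I_\X^{(2)}$, we have
  $I_\X^{(2)}\cap\langle\ell\rangle=\ell I_\X^{(2)}$. Hence
  $K/J^2\cong M/\ell M$, where $M=I_\X^{(2)}/I_\X^2$, and
  $\mu(M/\ell M)=\mu(M)$ by Nakayama's lemma. For the same reason,
  $\HF_{S/K}$ is the first difference of $\HF_{R/I_\X^{(2)}}$, so its
  values add up to $3s$.

  $(ii)$ Likewise $\HF_{S/J}$ is the first difference of
  \eqref{generic}, namely $1,2,\ldots,\alpha,j,0,\ldots$. Thus
  $J=V\oplus S_{\alpha+1}\oplus S_{\alpha+2}\oplus\cdots$ with
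  $\dim_\k V=e$. Squaring gives the formula.
\end{proof}

For small $s$, we can now read off the length of $K/J^2$.

\begin{lem}\label{length}
  Let $\X$ be a general set of $s\leq9$ points. For a suitable $\ell$,
  we have the following values.
  \[
    \begin{array}{c|cc|ccc|cccc}
      s                       &1&2&3&4&5&6&7&8&9\\ \hline
      \alpha                  &1&1&2&2&2&3&3&3&3\\
      e                       &2&1&3&2&1&4&3&2&1\\
      \dim_\k V^2             &3&1&5&3&1&7&6&3&1\\
      \dim_\k VS_{\alpha+1}   &4&3&6&6&4&8&8&8&5\\ \hline
      \dim_\k K/J^2           &0&0&1&0&1&3&1&1&3
    \end{array}
  \]
\end{lem}

\begin{proof}
  By Lemma \ref{reduction},
  \[
    \dim_\k K/J^2=\binom{2\alpha+3}{2}-\dim_\k V^2
    -\dim_\k VS_{\alpha+1}-3s,
  \]
  so it is enough to verify the dimensions of $V^2$ and
  $VS_{\alpha+1}$. They are clear for $s=1,3,6$, where $V=S_\alpha$,
  and for $s=2,5,9$, where $V$ is spanned by one form.

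  For $s=4,7,8$, the space $(I_\X)_\alpha$ contains two coprime forms.
  If $s=4$, take two different pairs of lines through $\X$. If $s=7$ or
  $8$, then $\X$ lies in a set of eight points with no three on a line
  and no six on a conic. There are two independent cubics through
  these eight points, and both are irreducible, since a line and a
  conic together contain at most $2+5$ of the points.

  Choose $\ell$ to miss the finitely many common zeros of the two
  forms. Their images $f,g\in V$ are then coprime. The map
  $(u,v)\mapsto uf+vg$ from $S_{\alpha+1}\oplus S_{\alpha+1}$ to
  $S_{2\alpha+1}$ has kernel $S_1\cdot(g,-f)$, so its image has
  dimension $2\alpha+2$. Hence $VS_{\alpha+1}=S_{2\alpha+1}$.

  If $s=4$ or $8$, then $f^2,fg,g^2$ is a basis of $V^2$. If $s=7$, then
  $V$ is spanned by three independent binary cubics with no common
  zero. They define a morphism $\P^1\to\P^2$ whose image has degree
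  dividing $3$ and is not a line. The image is therefore an irreducible
  cubic, which lies on no conic. So the three forms satisfy no
  quadratic relation, and $\dim_\k V^2=6$.
\end{proof}

\section{Curves singular at general points}\label{sec:curves}

In this section we bound $I_\X^{(2)}$ in low degrees. By Lemma
\ref{semicontinuity}, each bound requires only one example.

\begin{lem}\label{lines}
  Let $\X$ be a general set of $s$ points, where $s=6$ or $s\geq10$.
  Put $d=\alpha+2+\min\{j,2\}$. Then $d\leq2\alpha$ and
  $\alpha(I_\X^{(2)})\geq d$.
\end{lem}

\begin{proof}
  The hypothesis says that $(\alpha,j)=(3,0)$ or $\alpha\geq4$, so
  $d\leq2\alpha$.

  Let $i=\min\{j,2\}$, let $Z$ consist of the first $i$ of the points
  $[1:0:0]$ and $[0:1:0]$, and let $W$ be the space of forms of degree
  $i+1$ that are singular on $Z$. For $i=0,1,2$ respectively, $W$ has
  the basis
  \[
    \{x,y,z\},\qquad \{y^2,yz,z^2\},\qquad \{xyz,xz^2,yz^2,z^3\}.
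  \]
  In each case $\dim_\k W\leq\alpha$. We can therefore choose distinct
  points $Q_1,\ldots,Q_\alpha$ outside $Z$ such that no nonzero form in
  $W$ vanishes at all of them. Next, choose lines $L_1,\ldots,L_\alpha$
  in turn, so that $L_a$ passes through $Q_a$ but misses $Z$, the other
  points $Q_b$, and the intersection points of the earlier lines. The
  set
  \[
    \Y=Z\cup\{Q_1,\ldots,Q_\alpha\}\cup\{L_a\cap L_b\mid a<b\}
  \]
  has $\binom{\alpha+1}{2}+i\leq s$ points, and each $L_a$ contains
  $\alpha$ of them.

  Let $F$ be a form of degree $d-1$ that is singular on $\Y$. Since
  $d-1<2\alpha$, B\'ezout's theorem shows that $F$ vanishes on every
  $L_a$. Thus $F=L_1\cdots L_\alpha G$ with $G$ of degree $i+1$. The
  curve $L_1\cdots L_\alpha$ misses $Z$, so $G\in W$. This curve is
  smooth at each $Q_a$, so $G$ vanishes at each $Q_a$. Hence $G=0$.
  We have shown that $(I_\Y^{(2)})_{d-1}=0$, and so
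  $(I_\X^{(2)})_{d-1}=0$ by Lemma \ref{semicontinuity}.
\end{proof}

For nine points we use a nodal cubic in place of the lines.

\begin{lem}\label{nine}
  If $\X$ is a general set of nine points, then
  $\dim_\k(I_\X^{(2)})_6\leq1$.
\end{lem}

\begin{proof}
  Choose distinct nonzero $u_1,\ldots,u_9\in\k$ with
  $(u_1\cdots u_9)^2\neq1$, and let $\Y$ consist of the points
  $[u_a:u_a^2:1+u_a^3]$. These are nine smooth points of the
  irreducible cubic $C=x^3+y^3-xyz$.

  Let $F\in(I_\Y^{(2)})_6$. The polynomial $F(u,u^2,1+u^3)$ has degree
  at most $18$ and vanishes doubly at each $u_a$, so it equals
  $c\prod_a(u-u_a)^2$ for some $c\in\k$. Its constant term and its
  coefficient of $u^{18}$ agree, since both are the coefficient of
  $z^6$ in $F$. Thus $c(u_1\cdots u_9)^2=c$, so $c=0$ and $F=CG$ for a
  cubic form $G$. As $C$ is smooth at the points of $\Y$, the form $G$
  vanishes on $\Y$. The same argument, applied to $G^2$, now shows that
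  $C$ divides $G$. Hence $C^2$ spans $(I_\Y^{(2)})_6$, and Lemma
  \ref{semicontinuity} applies.
\end{proof}

\section{General sets of points}\label{sec:general}

We can now prove the theorem. Its three cases partition the positive
integers, so each of them is an equivalence.

\begin{thm}[{\cite[Theorem 6.3]{GGSV}}]\label{main}
  If $\X\subseteq\P^2$ consists of $s$ general points, then
  $\sdef(I_\X,2)$ is
  \begin{enumerate}
  \item[$(i)$] equal to $0$ for $s\in\{1,2,4\}$;
  \item[$(ii)$] equal to $1$ for $s\in\{3,5,7,8\}$;
  \item[$(iii)$] at least $2$ for $s=6$ and for all $s\geq 9$.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Lemma \ref{reduction}, $\sdef(I_\X,2)=\mu(K/J^2)$. Statements
  $(i)$ and $(ii)$ follow at once from Lemma \ref{length}.

  Let $s=9$. By Lemma \ref{nine}, $(I_\X^{(2)})_6$ is spanned by the
  square of the cubic through $\X$, and $I_\X^{(2)}$ is zero in lower
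  degrees. So $K/J^2$ vanishes in degrees at most $6$. It also vanishes
  in degrees at least $8$, by Lemma \ref{reduction} $(ii)$. It is thus
  concentrated in one degree, and $\mu(K/J^2)=\dim_\k K/J^2=3$ by Lemma
  \ref{length}.

  Now let $s=6$ or $s\geq10$, and let $d$ be as in Lemma \ref{lines}.
  Suppose that $\mu(K/J^2)\leq1$. Then $K=J^2+\langle h\rangle$ for a
  form $h$ that is either zero or of degree at least $d$. In both cases
  $\dim_\k(S/\langle h\rangle)_t\geq\min\{t+1,d\}$ for all $t\geq 0$.
  The ideal $J^2$ is zero in degrees below $2\alpha$, and
  $(J^2)_{2\alpha}=V^2$ has dimension at most $\binom{e+1}{2}$. Adding
  the dimensions of $(S/K)_t$ for $t\leq2\alpha$, and using
  $d\leq2\alpha$, we obtain
  \begin{equation}\label{count}
    3\binom{\alpha+1}{2}+3j=\dim_\k S/K\geq
    2\alpha d-\binom d2+\max\left\{0,\,d-\binom{e+1}{2}\right\}.
  \end{equation}
  We show that this inequality cannot hold.

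  \medskip\noindent
  {\it Case 1.} If $j=0$, then $d=\alpha+2$, and \eqref{count} gives
  $0\geq\alpha-1$. But $\alpha\geq3$.

  \medskip\noindent
  {\it Case 2.} If $j=1$, then $d=\alpha+3$, and \eqref{count} gives
  $3\geq2\alpha-3$. But $\alpha\geq4$.

  \medskip\noindent
  {\it Case 3.} If $j\geq2$, then $d=\alpha+4$. Since $j=\alpha+1-e$,
  inequality \eqref{count} becomes
  \[
    9-3e\geq\max\left\{0,\,\alpha+4-\binom{e+1}{2}\right\}.
  \]
  Hence $e\in\{1,2,3\}$, and $\alpha+4\leq9-3e+\binom{e+1}{2}\leq7$.
  But $\alpha\geq4$.

  \medskip
  Therefore $\mu(K/J^2)\geq2$, which proves $(iii)$.
\end{proof}

\begin{rem}\label{fields}
  The theorem holds over any infinite field $\k$. Indeed, extending
  scalars to the algebraic closure $\overline{\k}$ does not change
  $\sdef(I_\X,2)$, and a nonempty open subset of
  $\P^2(\overline{\k})^s$ meets $\P^2(\k)^s$ in a nonempty open subset.
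\end{rem}

\begin{rem}
  Statement $(iii)$ does not follow from \eqref{generic} alone, so some
  input like Lemma \ref{lines} is necessary. The pairwise intersections
  of $\alpha+1\geq3$ general lines satisfy \eqref{generic} with $j=0$,
  yet their second symbolic defect is $1$ \cite[Section 3]{GGSV}. The
  extra generator is the product of the lines. It has degree
  $\alpha+1$, one less than the bound of Lemma \ref{lines}.
\end{rem}

\end{document}
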